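\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Computing the monodromy of an $M$-singularity by a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayano proved that the monodromy around an $M$-singularity is a crosscap
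transposition. We give a short proof of this theorem. The local model is the
real blow-up of $\C^2$ along a parabola, and the monodromy can be read off from
a $\C^\ast$-action preserving the parabola. The same action contracts the model
onto its critical circle. From this we recover, without Kirby calculus or
symplectic geometry, Hayano's closed $4$-manifold with an $M$-fibration but no
Lefschetz fibration. We also observe that a genus-$3$ $M$-fibration is not
determined by its monodromy factorization.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz singularity has a Dehn twist as its monodromy, so that words in
Dehn twists describe fibered $4$-manifolds; see \cite[Chapter~8]{GS}. For a
non-orientable surface of genus at least two, such words miss part of the
mapping class group \cite{Lickorish}, and one has to add a generator such as a
crosscap transposition. Hayano \cite{Hayano} recently found a singularity which
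accounts for this generator. It is called an \textit{$M$-singularity}, and its
critical set is a circle lying in one fiber. The main theorem of that paper
\cite[Theorem~3.3]{Hayano} identifies its monodromy with a crosscap
transposition. The proof rests on two calculations. The first locates two
M\"obius bands in a regular fiber by a convexity criterion for univalent
functions. The second trivializes the fibration along a loop by explicit
formulas, with one coordinate given by an integral and another by cases.

In this paper, we prove the same theorem without either calculation
(Theorem~\ref{thm:main}). We write the local model as the function $w$ on
\[
E=\{(\ell,w,z)\in \RP^1\times\C^2 \mid w-z^2\in\ell\},
\]
the real blow-up of $\C^2$ along the parabola $w=z^2$. The two M\"obius bands
then come from factoring $1-z^2$. Moreover, $\C^\ast$ acts on $E$, and the unit
circle turns $z$ halfway around while it turns $w$ once around. Cutting off the
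generator of this rotation gives a vector field whose time-one map is the
crosscap transposition, exactly as it is defined.

The action also shortens the proof of the principal application in
\cite{Hayano}, which says that a certain closed $4$-manifold has an
$M$-fibration but no Lefschetz fibration \cite[Theorem~5.2]{Hayano}. The
original argument determines attaching circles and framings of $2$-handles,
recognizes a double covering by Kirby moves, and then uses an inequality for
achiral Lefschetz fibrations together with the existence of symplectic
structures. We only use the fact that $\R_{>0}\subset \C^\ast$ contracts $E$
onto a circle, van Kampen's theorem, and an Euler class
(Theorem~\ref{thm:example}). The same computation gives a negative answer, in
genus three, to the uniqueness question \cite[Problem~6.1]{Hayano}
(Proposition~\ref{prop:nonunique}).

Several ingredients come from earlier work. From \cite{Hayano} we keep the
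projection of a fiber to the $z$-plane, the splitting along $|z|=2$, and the
example together with the invariants $b_2$ and $\pi_1$ used to study it.
Reading a monodromy from a weighted circle action is Milnor's method for
weighted homogeneous polynomials \cite[\S 9]{Milnor}. The view of crosscaps as
blown-up points, and of crosscap transpositions as images of braid generators,
can be found in the work of Szepietowski \cite{SzBraid,SzLevel}.

Section~\ref{sec:mcg} recalls crosscap transpositions, and
Section~\ref{sec:monodromy} contains the proof of the main theorem. The example
is treated in Section~\ref{sec:examples} and the uniqueness question in
Section~\ref{sec:problems}. No result of \cite{Hayano} is used in the proofs.

\subsection*{Conventions and notations}

All manifolds and maps are smooth. Total spaces and bases of fibrations are
connected. We write $\disk_r=\{z\in\C\mid |z|\le r\}$, and $\Crit(f)$ stands
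for the critical set of a map $f$. A point of $\RP^1$ is a real line
$\ell\subset\C$ through the origin, so that $\lambda\ell\in \RP^1$ is defined
for $\lambda\in\C^\ast$. The circle $\RP^1$ is oriented counterclockwise.

\section{Crosscap transpositions}\label{sec:mcg}

In this section, we recall the mapping classes in question, following
\cite[Section~2]{Hayano}.

Fix a small $\epsilon\in(0,1/3)$, and let
\[
R=\{z\in\disk_2 \mid |z-1|\ge\epsilon,\ |z+1|\ge\epsilon\}.
\]
Attaching a M\"obius band to each of the two inner boundary circles of $R$
gives a one-holed Klein bottle $K$. Fix also a smooth non-increasing function
$\varrho:\R_{\ge0}\to[0,1]$ which equals $1$ on $[0,4/3]$ and $0$ on
$[5/3,\infty)$.

Let $N_g$ be the closed connected non-orientable surface of genus $g$. A
mapping class of $N_g$ is a \textit{crosscap transposition} if, for some
embedding $K\subset N_g$, it has a representative which is the identity outside
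$K$ and is given on $R$ by the half twist
\begin{equation}\label{eq:halftwist}
z\longmapsto e^{\pi i\varrho(|z|)}z.
\end{equation}
Nothing needs to be prescribed on the M\"obius bands, because a M\"obius band
has trivial mapping class group relative to its boundary
\cite[Theorem~3.4]{Epstein}.

\section{$M$-singularities and their monodromies}\label{sec:monodromy}

In this section, we state the main theorem, rewrite the local model, and
compute the monodromy.

Let $M=\R^2/\bigl((r,s)\sim(-r,s+1)\bigr)$ be the open M\"obius band, and put
\[
F_m:M\times\C\to\C,\qquad F_m([r,s],z)=re^{\pi i s}+z^2 .
\]
The critical set of $F_m$ is the circle $\{r=0,\ z=0\}$.

\begin{definition}[{cf.~\cite[Definitions~3.1 and 3.2]{Hayano}}]\label{def:M}
Let $f:X\to Z$ be a map from a $4$-manifold to a surface. A circle component
$S$ of $\Crit(f)$ is an \textit{$M$-singularity} if
$\psi\circ f=F_m\circ\Phi$ for some $\C$-valued chart $\psi$ of $Z$ and some
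diffeomorphism $\Phi$ from an open neighborhood of $S$ onto an open
neighborhood of $\Crit(F_m)$. We call $f$ an \textit{$M$-fibration} if $X$ and
$Z$ are compact, $\partial X=f^{-1}(\partial Z)$, and $\Crit(f)$ is a union of
$M$-singularities in $\Int X$, no two of them in the same fiber. It has
\textit{genus} $g$ if its regular fiber is $N_g$.
\end{definition}

By compactness, an $M$-fibration has finitely many critical values, and it is a
fiber bundle over their complement. Fix a regular value $q_0$ and an
identification $f^{-1}(q_0)\cong N_g$. Trivializing this bundle along a loop
based at $q_0$ yields a mapping class of $N_g$, the \textit{monodromy} of the
loop. A \textit{meridian loop} follows a path of regular values to a small
circle about a critical value, runs once around that circle, and returns along
the same path.

\begin{theorem}[{\cite[Theorem~3.3]{Hayano}}]\label{thm:main}
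For a genus-$g$ $M$-fibration $f:X\to Z$, every meridian loop has a crosscap
transposition as its monodromy.
\end{theorem}

The map $[r,s]\mapsto(\R e^{\pi i s},re^{\pi i s})$ identifies $M$ with the
tautological line bundle $\{(\ell,\zeta)\in\RP^1\times\C\mid\zeta\in\ell\}$,
and then $F_m=\zeta+z^2$. Taking $w=\zeta+z^2$ as a variable in place of
$\zeta$, we get
\[
M\times\C\cong E=\{(\ell,w,z)\in\RP^1\times\C^2\mid w-z^2\in\ell\},
\qquad F_m=w .
\]
Two properties are visible in this form.
\begin{itemize}
\item[(a)] Where $w\ne z^2$, the line $\ell$ must be $\R(w-z^2)$. Hence $(w,z)$
maps this part of $E$ diffeomorphically onto $\{w\neq z^2\}\subset\C^2$.
\item[(b)] The group $\C^\ast$ acts on $E$ by
$\lambda\cdot(\ell,w,z)=(\lambda^2\ell,\lambda^2w,\lambda z)$.
\end{itemize}
We work in the compact set
\[
V=\{(\ell,w,z)\in E\mid |w|\le1,\ |z|\le2\}.
\]
As $\lambda>0$ tends to $0$, the sets $\lambda\cdot V$ shrink to the critical
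circle $\RP^1\times\{(0,0)\}$.

\begin{lemma}\label{lem:fiber}
The surface $V\cap\{w=1\}$ is a copy of $K$, with $z$ as the coordinate on $R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fiber}]
By (a), the part over $R$ is mapped diffeomorphically onto $R$ by $z$. For
$|z-1|\le\epsilon$, the condition $1-z^2\in\ell$ reads $z-1\in(z+1)^{-1}\ell$.
Hence $(\ell,1,z)\mapsto((z+1)^{-1}\ell,\,z-1)$ is a diffeomorphism from the
part over this disk onto the M\"obius band
$\{(\ell,\zeta)\in M\mid|\zeta|\le\epsilon\}$. The action of $-1\in\C^\ast$
carries this part onto the part over $|z+1|\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $\Phi$ and $\psi$ to identify $f$ with $w$ near the given $M$-singularity.
After rescaling both by (b), we may assume that $V\subset X$, that
$\disk_1\subset Z$, and that $0$ is the only critical value in $\disk_1$. Since
complex conjugation preserves $E$, we may also assume that the loop turns
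counterclockwise. Transport along a path takes an embedded copy of $K$ to
another one, so it suffices to treat the loop $t\mapsto e^{2\pi i t}$,
$0\le t\le1$.

Put $Y=f^{-1}(\disk_1)$, and write $f^{-1}(1)=K\cup_{\partial K}\Sigma$ by
Lemma~\ref{lem:fiber}. By (a), the coordinates $(w,z)$ make $f$ a product on
$V\cap\{|z|>1\}$, and also slightly beyond $|z|=2$. Since $f$ is a submersion
on the compact set $\overline{Y\setminus V}$, this product structure extends
over that set. (This is Ehresmann's theorem: extend the product connection by a
partition of unity, and transport along the radii of $\disk_1$.) Thus
\begin{equation}\label{eq:split}
Y=V\cup_{\disk_1\times\partial K}(\disk_1\times\Sigma).
\end{equation}

The rotation $w\mapsto e^{2\pi i t}w$ now has two lifts. On $V$ it lifts to the
action of $e^{\pi i t}$; let $\vin$ be the generating vector field. On the
product region $Y\setminus(V\cap\{|z|\le1\})$ it lifts to the rotation of the
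factor $\disk_1$; let $\vout$ be the generating vector field. Extend
$\varrho(|z|)$ from $V$ to $Y$ by zero, and set
\[
v=\varrho\,\vin+(1-\varrho)\,\vout .
\]
This is a smooth vector field on $Y$ which again lifts the rotation. Its
time-one map on $f^{-1}(1)$ therefore represents the monodromy.

On $\disk_1\times\Sigma$ we have $v=\vout$, whose time-one map is the identity.
On $V$, the equalities $\vin(z)=\pi i z$ and $\vout(z)=0$ show that the flow of
$v$ satisfies
\[
\dot z=\pi i\,\varrho(|z|)\,z .
\]
So $|z|$ is constant along the flow, and the time-one map is given on $R$ by
\eqref{eq:halftwist}. It is a crosscap transposition.
\end{proof}

\begin{remark}
In \cite{Hayano}, the map $\Phi$ is taken to be onto $M\times\C$. This gives
the same notion as Definition~\ref{def:M}, because $\Int V$ is equivalent to
the whole model. Indeed, by (a), stretching $\{1<|z|<2\}$ radially onto
$\{|z|>1\}$, by the identity near $|z|=1$, identifies $\Int V$ with
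$E\cap\{|w|<1\}$ without changing $w$. Acting at each point by
$\lambda=(1-|w|^2)^{-1/4}$ then gives a diffeomorphism onto $E$ which covers
$w\mapsto w/\sqrt{1-|w|^2}$.
\end{remark}

\section{An example without Lefschetz fibrations}\label{sec:examples}

In this section, we describe Hayano's closed example and compute its
fundamental group from \eqref{eq:split}. We then rule out Lefschetz fibrations
on it.

Let $f_0:X_0\to S^2$ be any genus-$2$ $M$-fibration with exactly two
$M$-singularities and with a section $\sigma$ of normal Euler number $\pm1$. To
see that one exists, glue two copies of $V$ along $\{|w|=1\}$ by
\[
(\ell,w,z)\longmapsto(w^{-2}\ell,\ w^{-1},\ w^{-1}z).
\]
This map is well defined because $w^{-1}-(w^{-1}z)^2=w^{-2}(w-z^2)$. The result
fibers over $S^2=\disk_1\cup\disk_1$ with regular fiber $K$. Its boundary is
the circle bundle with clutching map $z\mapsto w^{-1}z$. Fill in the associated
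disk bundle, and take the zero section as $\sigma$.

Given such an $f_0$, remove from $X_0$ a tubular neighborhood of $\sigma(S^2)$
which meets every fiber in a disk, and call the remainder $W$. Then
$\partial W\to S^2$ is the Hopf fibration $S^3\to S^2$. Let $P\to S^2$ be any
bundle of compact M\"obius bands with this boundary, for instance
$P=(S^3\times[-1,1])/\{\pm1\}$. We obtain a genus-$3$ $M$-fibration
\[
f_1:X_1=W\cup_{S^3}P\longrightarrow S^2 .
\]
The manifolds called $X_0$ and $X_1$ in \cite[Section~5]{Hayano} are of this
form; for $X_1$, see the beginning of the proof of Theorem~5.2 there. Let
$\widetilde X_1$ be the orientation double covering of $X_1$.

Consider a map from a closed $4$-manifold onto a closed oriented surface which,
near each critical point, has the form $(z_1,z_2)\mapsto z_1z_2$ in some local
coordinates, with no condition on orientations. It is called an
\textit{achiral Lefschetz fibration} if the total space is oriented
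\cite[Section~8.4]{GS}, and a \textit{Lefschetz fibration} if the total space
is non-orientable \cite[Definition~2.1]{MO}.

\begin{theorem}[{\cite[Theorem~5.2]{Hayano}}]\label{thm:example}
There is no achiral Lefschetz fibration on $\widetilde X_1$. In particular, the
total space of the $M$-fibration $f_1$ carries no Lefschetz fibration.
\end{theorem}

\begin{lemma}\label{lem:X0}
We have $\pi_1(X_0)\cong\Z/4\Z$ and $\chi(X_0)=2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:X0}]
The action of $\lambda\in(0,1]$, together with its limit at $\lambda=0$,
deformation retracts $V$ onto the critical circle. Hence $\ell:V\to\RP^1$ is a
homotopy equivalence. It has degree $1$ on the cores
$a_\pm=\RP^1\times\{(1,\pm1)\}$ of the two M\"obius bands in $K$. It has degree
$4$ on $\partial K$, since $1-z^2$ winds twice around $0$ along $|z|=2$. In
particular, the signs in $[\partial K]=\pm2a_+\pm2a_-\in H_1(K)$ are both
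positive.

In genus $2$, the surface $\Sigma$ in \eqref{eq:split} is a disk. So $Y$ is
homotopy equivalent to a circle with a $2$-cell attached by a map of degree
$4$, and we get $\pi_1(Y)\cong\Z/4\Z$ and $\chi(Y)=1$. The homomorphism
$\pi_1(N_2)\to\pi_1(Y)$ factors through $H_1(N_2)\cong\Z\oplus\Z/2\Z$. It is
onto, and it sends the nonzero torsion element $a_++a_-$ to $2$. Only two
homomorphisms $\Z\oplus\Z/2\Z\to\Z/4\Z$ have these properties, and they differ
by a sign. The kernel of $\pi_1(N_2)\to\pi_1(Y)$ is therefore independent of
the position of $K$ in $N_2$.

Now cut $S^2$ along a circle $C$ separating the two critical values. This
splits $X_0$ into two pieces $Y_1,Y_2$ of the above kind, meeting in the closed
$3$-manifold $f_0^{-1}(C)$. Thus $\chi(X_0)=2$. The group $\pi_1(f_0^{-1}(C))$
is generated by $\pi_1(N_2)$ and the loop $\sigma(C)$. This loop bounds a disk
in each $Y_j$, while $\pi_1(N_2)$ maps onto $\pi_1(Y_1)$ and $\pi_1(Y_2)$ with
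the same kernel. Van Kampen's theorem gives $\pi_1(X_0)\cong\Z/4\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The manifold $X_0$ is the union of $W$ and a disk bundle over $S^2$ along
$S^3$. Hence $\pi_1(W)\cong\Z/4\Z$ and $\chi(W)=0$ by Lemma~\ref{lem:X0}. Since
$\partial P\to S^2$ is the Hopf fibration, $\pi_1(P)$ is the fundamental group
of a M\"obius band modulo its boundary circle. So $\pi_1(P)\cong\Z/2\Z$, and
$\chi(P)=0$. Both $W$ and $P$ are non-orientable. Their preimages in
$\widetilde X_1$ are therefore connected, with fundamental groups $\Z/2\Z$ and
$1$, and they meet in two $3$-spheres. It follows that
\[
\pi_1(\widetilde X_1)\cong(\Z/2\Z)\ast\Z,\qquad \chi(\widetilde X_1)=0 .
\]
Thus $b_1(\widetilde X_1)=1$, and Poincar\'e duality gives
$b_2(\widetilde X_1)=0$.

Suppose that $h:\widetilde X_1\to B$ is an achiral Lefschetz fibration with
regular fiber $F$. By \cite[Proposition~8.1.9]{GS}, there is an exact sequence
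\[
\pi_1(F)\to\pi_1(\widetilde X_1)\to\pi_1(B)\to\pi_0(F)\to0 .
\]
(It comes from the homotopy sequence of the bundle over the regular values and
from local sections through regular points of the singular fibers, so the
orientations of the local models play no role.) As $\pi_0(F)$ is finite, we
have $b_1(B)\le b_1(\widetilde X_1)=1$. Hence $B=S^2$, the fiber $F$ is
connected, and $\pi_1(F)$ maps onto $\pi_1(\widetilde X_1)$.

The oriented plane bundle $\ker dh$ is defined away from finitely many points.
Its rational Euler class lies in
$H^2(\widetilde X_1\setminus\Crit(h);\Q)\cong H^2(\widetilde X_1;\Q)=0$, and
its value on $F$ is $\chi(F)$. So $F$ is a torus and $\pi_1(\widetilde X_1)$ is
abelian, a contradiction.

Finally, a Lefschetz fibration on $X_1$, composed with the covering map, would
be an achiral Lefschetz fibration on $\widetilde X_1$.
\end{proof}

\section{The uniqueness problem and future directions}\label{sec:problems}

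The \textit{monodromy factorization} of an $M$-fibration over $S^2$ is the
relation $\xi_1\cdots\xi_n=1$ among the monodromies along a standard system of
meridian loops. Hayano asks whether it determines the fibration when the genus
is at least three \cite[Problem~6.1]{Hayano}. We finish by showing that it does
not in genus three. This is why we specified $X_1$ through $X_0$, and not only
through its factorization.

\begin{proposition}\label{prop:nonunique}
There is a genus-$3$ $M$-fibration $f':X'\to S^2$ with the same monodromy
factorization as $f_1$ such that $X'$ is not homotopy equivalent to $X_1$.
\end{proposition}

\begin{proof}
Let $Y\to\disk_1$ be the restriction of $f_1$ to a disk about one critical
value, as in \eqref{eq:split}, and let $f':X'\to S^2$ be its double. This is an
$M$-fibration with two $M$-singularities. For both $f_1$ and $f'$, use the
reference fiber over $1\in\disk_1$ and take $\partial\disk_1$ as the first
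meridian loop. Both factorizations then read $\xi_1\xi_2=1$ with the same
$\xi_1$, so they coincide.

Here $\Sigma$ is a M\"obius band, and $\partial K$ represents four times a
generator of $\pi_1(V)\cong\Z$. Hence
$\pi_1(Y)\cong\langle x,y\mid x^4=y^2\rangle$ and $b_1(Y)=1$. Since $X'$
retracts onto $Y$, we get $b_1(X')\ge1$. On the other hand,
$\pi_1(X_1)\cong\pi_1(W)\ast\pi_1(P)\cong(\Z/4\Z)\ast(\Z/2\Z)$, so
$b_1(X_1)=0$.
\end{proof}

This example depends on the fact that $\partial K$ bounds a M\"obius band in
$N_3$, which cannot happen in higher genus. It leaves the following part of
Hayano's question unanswered.

\begin{problem}
If two $M$-fibrations over $S^2$ of genus $g\ge4$ have the same monodromy
factorization, must they be isomorphic?
\end{problem}

\end{document}
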